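# Nakayama automorphisms of regular extensions of arbitrary skew Calabi–Yau algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every double Ore extension of every skew Calabi–Yau algebra is skew Calabi–Yau, and we compute its Nakayama automorphism. The base need not be graded, Koszul or noetherian, and the skew derivation and the tail are arbitrary. This is a special case of a theorem on filtered algebras whose associated graded algebra is Artin–Schelter regular relative to the base. That theorem also gives the Nakayama automorphisms of all Ore extensions of automorphism type, and of deformed twisted tensor products with Artin–Schelter regular algebras of any dimension generated in degree one.

## 1. Introduction

All algebras are over a field $\Bbbk$. Write $A^e=A\otimes_\Bbbk A$. We compute $\operatorname{Ext}_{A^e}(-,A^e)$ using the outer bimodule structure. The result is a bimodule through the inner structure $a(x\otimes y)b=xb\otimes ay$.

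A *two-sided basis* of a bimodule is a family that is both a left basis and a right basis. A *line* is a bimodule with a one-element two-sided basis, called a *generator*. Duals and tensor products of lines are lines.

An algebra $A$ is *skew Calabi–Yau (skew CY) of dimension $d$* if it is a perfect bimodule, $\operatorname{Ext}^i_{A^e}(A,A^e)=0$ for $i\neq d$, and $U=\operatorname{Ext}^d_{A^e}(A,A^e)$ is a line. A generator $u$ of $U$ defines a *Nakayama automorphism* $\nu$ by $ua=\nu(a)u$. It is unique up to inner automorphisms, and $A$ is *Calabi–Yau* if $\nu$ is inner.

**Throughout, $A$ is any skew CY algebra of dimension $d$, with $u$ and $\nu$ fixed.** Unadorned $\otimes$ means $\otimes_A$. Automorphisms are applied to matrices entrywise.

### 1.1. Known results

A *double Ore extension* $B$ of $A$, in the sense of Zhang and Zhang [ZZ], is generated by $A$ and the entries of a column $y=(y_1,y_2)^T$. It has left $A$-basis $\{y_1^iy_2^j\}$ and satisfies
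$$ya=\sigma(a)y+\delta(a),\qquad y_2y_1=py_1y_2+qy_1^2+\tau_1y_1+\tau_2y_2+\tau_0,$$
where $p,q\in\Bbbk$ and $\tau_i\in A$. The mirror-image conditions are also required. That is, $\{y_2^iy_1^j\}$ is a right basis, and $y_1A+y_2A+A$ contains $Ay_1+Ay_2$ and an element $y_1y_2-p'y_2y_1-q'y_1^2$ with $p',q'\in\Bbbk$. These conditions force $p\ne0$. Put
$$\det\sigma=\sigma_{22}\sigma_{11}-p\sigma_{12}\sigma_{21}-q\sigma_{12}\sigma_{11},\qquad 
\mathbb P=\begin{pmatrix}p&0\\-(1+p^{-1})q&p^{-1}\end{pmatrix}.$$

The best previous results that I know of are the following.

- Zhu, Van Oystaeyen and Zhang [ZVZ] treat graded double Ore extensions of Koszul Artin–Schelter (AS) regular algebras with $\delta=0$ and $\tau=0$. They obtain $\nu_B|_A=(\det\sigma)^{-1}\nu$ and $\nu_B(y)=(\operatorname{hdet}\sigma)\mathbb P^{-1}y$.
- Cao, Shen and Wang [CSW] allow $\delta\neq0$. They still assume that $A$ is Koszul AS-regular, that $B$ is graded, and that $\tau=0$.
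- Shen, Zhou and Lu [SZL] treat graded twisted tensor products of AS-regular algebras under noetherian hypotheses, when the second factor has a pure resolution. They determine $\nu_B(y)$ up to an additive term from $A$.
- For an Ore extension $A[y;\sigma,\delta]$ of any skew CY algebra, Liu, Wang and Wu [LWW] prove that $\nu_B|_A=\sigma^{-1}\nu$ and $\nu_B(y)=ay+b$ for some $a,b\in A$. These coefficients were computed by Liu and Ma [LM] for polynomial rings, and by Shen and Guo [SG] in the graded Koszul case.

Related special classes include enveloping algebras of Lie algebras [Y] and Lie–Rinehart algebras [LL], and PBW deformations of AS-regular algebras [SL].

### 1.2. New results

Section 2 defines a matrix $\operatorname{hdet}\sigma$ and a column $\operatorname{div}\delta$, with entries in $A$, over any skew CY algebra. Section 6 shows that $\operatorname{hdet}\sigma$ extends the invariant of [ZVZ], and gives closed formulas for both invariants over polynomial rings.

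**Theorem A.** *Let $B$ be any double Ore extension of $A$, and let $\Delta=\det\sigma$. Define $\hat\tau_1,\hat\tau_2\in A$ and a column $\theta$ by*
$$\tau_1y_1+\tau_2y_2\equiv y_1\hat\tau_1+y_2\hat\tau_2\pmod A,\qquad 
\theta=\begin{pmatrix}\hat\tau_2\\-p^{-1}(\hat\tau_1+q\hat\tau_2)\end{pmatrix}.$$
*Then $B$ is skew CY of dimension $d+2$, with Nakayama automorphism*
$$\nu_B|_A=\Delta^{-1}\nu,\qquad 
\nu_B(y)=\Delta^{-1}(\operatorname{hdet}\sigma)\,\mathbb P^{-1}(y-\theta)+\Delta^{-1}(\operatorname{div}\delta).$$
*In particular, $B$ is Calabi–Yau if*
$$\det\sigma=\nu,\qquad \operatorname{hdet}\sigma=\mathbb P,\qquad \operatorname{div}\delta=\nu(\theta).$$
*These conditions are also necessary when all units of $B$ are central.*

The result extends to any number of variables. A *filtered extension* of $A$ is an algebra $B$ with an exhaustive algebra filtration $A=F_0B\subseteq F_1B\subseteq\cdots$.

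**Theorem B.** *Let $B$ be a filtered extension of $A$. Suppose that $\operatorname{gr}B$ has a connected graded AS-regular subalgebra $C$ of dimension $n$, generated in degree one, such that both multiplication maps*
$$A\otimes_\Bbbk C\longrightarrow\operatorname{gr}B\longleftarrow C\otimes_\Bbbk A$$
*are bijective. Let $y=(y_1,\dots,y_r)^T$ lift a basis $\bar y$ of $C_1$. Write $ya=\sigma(a)y+\delta(a)$ and $\nu_C(\bar y)=N_C\bar y$. Then $B$ is skew CY of dimension $d+n$, with*
$$\nu_B|_A=\Delta^{-1}\nu,\qquad 
\nu_B(y)=\Delta^{-1}(\operatorname{hdet}\sigma)\,N_C(y-\theta)+\Delta^{-1}(\operatorname{div}\delta).$$
*Here $\Delta$ is defined by $wa=\Delta(a)w$, where $0\neq w\in\operatorname{Tor}^C_n(\Bbbk,\Bbbk)\subseteq\operatorname{Tor}_n^{\operatorname{gr}B}(A,A)$. The column $\theta\in A^r$ is given by (5.1). It vanishes if the $y_i$ satisfy the relations of $C$ in $B$.*

This removes the noetherian and purity hypotheses of [SZL], as well as the grading on $A$, and determines the missing additive term. Taking $C=\Bbbk[y]$ determines both coefficients in [LWW]. For every Ore extension of $A$ with $\sigma$ an automorphism,
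$$\nu_B(y)=\sigma^{-1}(\operatorname{hdet}\sigma)\,y+\sigma^{-1}(\operatorname{div}\delta).$$

Both theorems follow from a statement that requires neither $C$ nor a basis. Call an $A$-bimodule *finite* if it is finitely generated projective on each side. A graded algebra $G=\bigoplus_{i\ge0}G_i$ with $G_0=A$ is *regular over $A$ of type $(n,\ell)$* if the following hold.

- **(R1)** Every $G_i$ is a finite bimodule.
- **(R2)** On each side, $A=G/G_{>0}$ has a finite resolution by finitely generated graded projective $G$-modules.
- **(R3)** $\operatorname{Ext}^i_G(A,G)$ and $\operatorname{Ext}^i_{G^{op}}(A,G)$ vanish for $i\ne n$. For $i=n$, each is a line over $A$ concentrated in internal degree $-\ell$.

For $A=\Bbbk$ this is AS-regularity, with no growth condition (see [RRZ, Lemma 1.2]).

**Theorem C.** *Let $B$ be a filtered extension of $A$ such that $\operatorname{gr}B$ is regular over $A$ of type $(n,\ell)$. Then $B$ is skew CY of dimension $d+n$. It has a filtered Nakayama automorphism with $\nu_B|_A=\Delta^{-1}\nu$, whose restriction to $F_1B$ is uniquely determined by*
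$$g^\natural\circ\nu_B^{-1}=\nu_B^{-1}\circ g^\flat\qquad\text{for all right $A$-linear }g:F_1B\to A.$$

The left-linear form $g^\natural$ is defined in Section 2 using the Calabi–Yau structure of $A$. The automorphism $\Delta$ and the left-linear form $g^\flat$ are read off from the top syzygy of $A$ over the Rees algebra of $B$, as in Section 3.1. The formula determines all of $\nu_B$ when $F_1B$ generates $B$. For graded algebras satisfying (R1), the regularity hypothesis is also necessary (Proposition 3.5).

**Sources of ideas.** Lemma 2.1 is a form of Van den Bergh duality [VdB]. For division algebras it appears in Lauritzen–Thomsen [LT, §4]. Reading a Nakayama automorphism from a top syzygy is the idea behind twisted superpotentials; see [MS]. The passage to Rees algebras is standard for PBW deformations; see [SL]. Divergences in special settings appear in [LM, SG, CSW], and analogous invariants of Frobenius algebras appear in [SA].

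## 2. Transposing linear forms

For a bimodule $K$, let ${}^*K$ and $K^*$ be the bimodules of left-linear and right-linear maps $K\to A$, with actions
$$(afb)(x)=f(xa)b,\qquad (agb)(x)=a\,g(bx),$$
respectively. Put $D(K)=\operatorname{Ext}^d_{A^e}(K,A^e)$.

Fix a finite resolution $\mathcal P\to A$ by finitely generated projective bimodules. Represent $u$ by a cocycle $z\mapsto u'(z)\otimes u''(z)$ on $\mathcal P_d$, with summation understood. If $K$ is finite, then $K\otimes\mathcal P$ and $\mathcal P\otimes K$ are both finite resolutions of $K$ by finitely generated projective bimodules. Define $\alpha:{}^*K\to D(K)$ and $\beta:K^*\to D(K)$ by
$$\alpha(f)=\big[x\otimes z\mapsto f(xu'(z))\otimes u''(z)\big],\qquad
\beta(g)=\big[z\otimes x\mapsto u'(z)\otimes g(u''(z)x)\big].$$

**Lemma 2.1.** *If $K$ is finite, then $\operatorname{Ext}^i_{A^e}(K,A^e)=0$ for $i\neq d$. The maps $\alpha$ and $\beta$ are bijective and natural in $K$, and*
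$$\alpha(afb)=\nu(a)\alpha(f)b,\qquad \beta(agb)=a\beta(g)\nu^{-1}(b).$$
*In particular, $D(K)$ is finite.*

*Proof.* For any left $A$-module $V$,
$$\operatorname{Hom}_{A^e}(\mathcal P,V\otimes_\Bbbk A)=\operatorname{Hom}_{A^e}(\mathcal P,A^e)\otimes V.$$
The complex $\operatorname{Hom}_{A^e}(\mathcal P,A^e)$ is a bounded complex of projective right modules whose only cohomology, $U$, is projective. Hence
$$H^i(A,V\otimes_\Bbbk A)=\begin{cases}U\otimes V,&i=d,\\0,&i\neq d.\end{cases}\tag{2.1}$$
By adjunction, $\operatorname{Hom}_{A^e}(K\otimes\mathcal P,A^e)=\operatorname{Hom}_{A^e}(\mathcal P,{}^*K\otimes_\Bbbk A)$. So (2.1) gives the vanishing and a natural bimodule isomorphism $U\otimes{}^*K\to D(K)$, $u\otimes f\mapsto\alpha(f)$. Symmetrically, $g\otimes u\mapsto\beta(g)$ is an isomorphism $K^*\otimes U\to D(K)$. The first isomorphism shows that $D(K)$ is finitely generated projective on the right, and the second shows this on the left. ∎

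For $g\in K^*$ define
$$g^\natural=\alpha^{-1}\beta(g)\in{}^*K.$$
For left-linear forms $f,f'$ and right-linear forms $g,g'$ on $K,K'$, define forms on $K\otimes K'$ by
$$(f\boxtimes f')(x\otimes x')=f(xf'(x')),\qquad (g\boxtimes g')(x\otimes x')=g'(g(x)x').$$

**Lemma 2.2.** *On finite bimodules:*

1. *$(g\circ h)^\natural=g^\natural\circ h$ for every bimodule map $h$, and $\mathrm{id}_A^\natural=\mathrm{id}_A$.*
2. *$(g\boxtimes g')^\natural=g^\natural\boxtimes g'^\natural$.*

*Proof.* Part 1 follows from naturality and $\alpha(\mathrm{id}_A)=u=\beta(\mathrm{id}_A)$.

For part 2, put $f=g^\natural$ and $f'=g'^\natural$. On the projective resolution $K\otimes\mathcal P\otimes K'$, consider the class
$$\eta=\big[x\otimes z\otimes x'\mapsto f(xu'(z))\otimes g'(u''(z)x')\big]\in D(K\otimes K').$$
Tensoring on the right with $K'$ and composing with $1\otimes g':A\otimes_\Bbbk K'\to A^e$ gives a map $D(K)\to D(K\otimes K')$. By the cocycle formulas, it sends $\beta(g)$ to $\beta(g\boxtimes g')$ and $\alpha(f)$ to $\eta$.

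Similarly, tensoring on the left with $K$ and composing with $f\otimes1$ sends $\beta(g')$ to $\eta$ and $\alpha(f')$ to $\alpha(f\boxtimes f')$. Since $\beta(g)=\alpha(f)$ and $\beta(g')=\alpha(f')$, we obtain $\beta(g\boxtimes g')=\eta=\alpha(f\boxtimes f')$. ∎

**Definition 2.3.** Let $M$ have a two-sided basis $y=(y_1,\dots,y_r)^T$, with $ya=\sigma(a)y$. Let $\rho_j\in M^*$ satisfy $\rho_j(y_i)=\delta_{ij}$. The *homological determinant* of $\sigma$ is
$$\operatorname{hdet}\sigma=\big(\nu(\rho_j^\natural(y_i))\big)_{i,j}\in M_r(A).$$

Now suppose that a bimodule $F$ has a two-sided basis $y_1,\dots,y_r,t$, with $ta=at$ and $ya=\sigma(a)y+\delta(a)t$. Its structure map is $\tilde\sigma=\left(\begin{smallmatrix}\sigma&\delta\\0&\mathrm{id}\end{smallmatrix}\right)$. Applying Lemma 2.2(1) to $At\hookrightarrow F$ and $F\to F/At$ shows that
$$\operatorname{hdet}\tilde\sigma=\begin{pmatrix}\operatorname{hdet}\sigma&\operatorname{div}\delta\\0&1\end{pmatrix}\tag{2.2}$$
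for a column $\operatorname{div}\delta\in A^r$. We call this column the *divergence* of $\delta$. Like $\nu$, these invariants depend on the chosen generator $u$.

## 3. The graded case

### 3.1. The top syzygy

Let $G$ satisfy (R1). Let $T^m=T^m(G)$ be the internal degree $m$ part of the reduced bar complex over $A$:
$$T^m_s=\bigoplus_{\substack{i_1+\dots+i_s=m\\ i_j\geq1}}G_{i_1}\otimes\dots\otimes G_{i_s}.$$
It is a bounded complex of finite bimodules, with $H_s(T^m)=\operatorname{Tor}^G_s(A,A)_m$.

The relative bar resolution of $G$ has terms $\bigoplus_mG\otimes T^m_s\otimes G$ and differential
$$[g_1|\cdots|g_s]\mapsto g_1[g_2|\cdots|g_s]+\sum_{i=1}^{s-1}(-1)^i[\cdots|g_ig_{i+1}|\cdots]+(-1)^s[g_1|\cdots|g_{s-1}]g_s.\tag{3.1}$$
The middle sum is the differential of $T^m$.

Condition (R2) implies that $T^m$ is acyclic for large $m$. Conversely, suppose this holds, and let $N$ be the largest index for which $T^N$ is not acyclic. The terms with $m\le N$ form a bounded subcomplex $X$ of the bar resolution. The quotient has an exhaustive increasing filtration with acyclic factors $G\otimes T^m\otimes G$. So $X$ still resolves $G$.

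The terms of $X$ are projective on each side. Hence $X\otimes_GA$ and $A\otimes_GX$ are resolutions as in (R2). They show that the lowest nonzero internal degree of $\operatorname{Ext}_G(A,G)$ is $-N$, and that
$$\operatorname{Ext}^i_G(A,G)_{-N}=H^i({}^*T^N),\qquad \operatorname{Ext}^i_{G^{op}}(A,G)_{-N}=H^i((T^N)^*)\tag{3.2}$$
as $A$-bimodules.

Now let $G$ be regular of type $(n,\ell)$, so that $N=\ell$. Put
$$M=G_1,\qquad L=H_n(T^\ell),\qquad W=H_{n-1}(T^{\ell-1}),\qquad\varepsilon=(-1)^{n-1}.$$
Send a bar tensor to $g_1\otimes[g_2|\cdots|g_s]$ if $\deg g_1=1$, and to zero otherwise. Do likewise with its last entry. These two maps commute with the differentials up to sign, so they induce bimodule maps
$$\iota:L\to M\otimes W,\qquad\iota':L\to W\otimes M.$$

**Lemma 3.1.** *The only homology of $T^\ell$ is $L$, which is a line. The only homology of $T^{\ell-1}$ is $W$, which is finite. Both complexes split on each side. For a generator $w$ of $L$, the maps*
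$$W^*\to M,\quad\gamma\mapsto(\gamma\otimes1)\iota'(w),\qquad\text{and}\qquad{}^*M\to W,\quad f\mapsto(1\otimes f)\iota'(w)$$
*are bijective.*

*Proof.* A bounded complex of projectives with projective cohomology splits. By (3.2) and (R3), the only cohomology of ${}^*T^\ell$ is a line in degree $n$. Dualizing proves the assertions about $T^\ell$.

The internal degree $1-\ell$ part of $\operatorname{Hom}_{G^{op}}(A\otimes_GX,G)$ is acyclic by (R3). It has subcomplex $\operatorname{Hom}_{A^{op}}(T^\ell,M)$ and quotient $(T^{\ell-1})^*$. The only cohomology of the subcomplex is $\operatorname{Hom}_{A^{op}}(L,M)$, in degree $n$. Evaluation at $w$ identifies this left module with $M$.

Thus $(T^{\ell-1})^*$ has only one cohomology module, in degree $n-1$, and that module is finitely generated projective. Dualizing, the only homology of $T^{\ell-1}$ is $W$, which is finitely generated projective on the right. The same holds on the left by symmetry.

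By (3.1), the connecting isomorphism $W^*\to M$ is the first displayed map, up to sign. The second map is its transpose. ∎

Fix a generator $w$ of $L$. Define $\Delta\in\operatorname{Aut}(A)$ by $wa=\Delta(a)w$. For $g\in M^*$, let $g^\flat\in{}^*M$ be the unique form satisfying
$$(1\otimes g^\flat)\iota'(w)=\varepsilon\,(g\otimes1)\iota(w).\tag{3.3}$$

### 3.2. The Nakayama automorphism

**Theorem 3.2.** *If $G$ is regular over $A$ of type $(n,\ell)$, then $G$ is skew CY of dimension $d+n$. It has a graded Nakayama automorphism satisfying*
$$\nu_G|_A=\Delta^{-1}\nu,\qquad g^\natural(\nu_G^{-1}(m))=\nu_G^{-1}(g^\flat(m))\quad(g\in M^*,\ m\in M).$$

*Proof.* **Step 1: a complex computing the dual bimodule.** Write $X_s=G\otimes K_s\otimes G$, where $K_s=\bigoplus_{m\le\ell}T^m_s$. Each $K_s$ is perfect over $A^e$, and $G^e$ is flat over $A^e$. So each $X_s$ is perfect over $G^e$, and hence so is $G$.

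By Lemma 2.1 and flat base change, $\operatorname{Ext}^i_{G^e}(X_s,G^e)$ vanishes for $i\ne d$, and
$$Y^s:=\operatorname{Ext}^d_{G^e}(X_s,G^e)=G\otimes D(K_s)\otimes G.$$
The hyper-Ext spectral sequence has one nonzero row. Therefore
$$\operatorname{Ext}^{d+s}_{G^e}(G,G^e)=H^s(Y).$$
The terms of $Y$ are graded, with $D(T_s^m)$ in degree $-m$, and are projective over $G$ on each side. The lowest graded piece of $Y$ is $Y_{-\ell}=D(T^\ell)$. By Lemmas 2.1 and 3.1, its only cohomology is $D(L)$, in degree $n$.

**Step 2: the skew CY property.** Put $Z=X\otimes_GA$. There are isomorphisms, natural in $X_s$,
$$\begin{aligned}
A\otimes_GY^s&\cong\operatorname{Ext}^d_{G^e}(X_s,G\otimes_\Bbbk A)\\
&\cong\operatorname{Ext}^d_{G\otimes_\Bbbk A^{op}}(Z_s,G\otimes_\Bbbk A)\\
&\cong H^d\big(A,\operatorname{Hom}_G(Z_s,G)\otimes_\Bbbk A\big)\\
&\cong U\otimes\operatorname{Hom}_G(Z_s,G).
\end{aligned}$$
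The first holds because $\operatorname{Ext}^d_{G^e}(X_s,-)$ is right exact and preserves direct sums. The second is adjunction, since $X_s$ is right $G$-projective. The third is adjunction, since $Z_s$ is finitely generated projective over $G$. The last is (2.1). It follows that
$$H^s(A\otimes_GY)\cong U\otimes\operatorname{Ext}^s_G(A,G).\tag{3.4}$$

By (R3), this cohomology lies in internal degree $-\ell$. So the cone $E$ of the multiplication map $G\otimes Y_{-\ell}\to Y$ has $A\otimes_GE$ acyclic. The filtration $G_{\ge i}E$ is finite in each internal degree, and its factors $G_i\otimes(A\otimes_GE)$ are acyclic. Thus $E$ is acyclic.

The same argument works on the right. Consequently $H^s(Y)=0$ for $s\neq n$, and multiplication gives bijections
$$G\otimes D(L)\longrightarrow\Omega:=H^n(Y)\longleftarrow D(L)\otimes G.$$

Let $\rho\in L^*$ satisfy $\rho(w)=1$. By Lemma 2.1, $e=\beta(\rho)$ is a generator of the line $D(L)$. It is therefore a two-sided $G$-basis of $\Omega$. So $G$ is skew CY, and $ex=\nu_G(x)e$ defines a graded Nakayama automorphism. Since $\rho b=\Delta^{-1}(b)\rho$ for $b\in A$, we have
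$$ea=\beta(\rho\,\nu(a))=\Delta^{-1}\nu(a)\,e.$$
This computes $\nu_G|_A$.

Write $\mu=\nu_G^{-1}$. The form $\rho^\natural$ is a generator of ${}^*L$, so it is an isomorphism of left modules $L\to A$. Let $w^\circ$ be the preimage of $1$. If $h\in L^*$ and $a=h(w)$, then $\beta(h)=ae=e\mu(a)=\alpha(\rho^\natural\mu(a))$. Hence
$$h^\natural(w^\circ)=\mu(h(w)).\tag{3.5}$$

**Step 3: the formula on $M$.** The complex $Y_{1-\ell}$ has subcomplex $(D(T^\ell)\otimes M)\oplus(M\otimes D(T^\ell))$ and quotient $D(T^{\ell-1})$. Consider its connecting map
$$D(W)\longrightarrow(D(L)\otimes M)\oplus(M\otimes D(L))
=\operatorname{Ext}^d_{A^e}(L,M\otimes_\Bbbk A)\oplus\operatorname{Ext}^d_{A^e}(L,A\otimes_\Bbbk M).$$
It is induced by the two outer terms of (3.1), so it is
$$\xi\mapsto\big(\iota^*(M\otimes\xi),\ (-1)^n\iota'^*(\xi\otimes M)\big).$$
Its image maps to zero in $\Omega$.

Take $\gamma\in W^*$ and $\xi=\beta(\gamma)=\alpha(\gamma^\natural)$. Put
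$$m=(\gamma\otimes1)\iota'(w),\qquad m'=(1\otimes\gamma^\natural)\iota(w^\circ).$$
Every $x\in L$ satisfies $x=w\rho(x)=\rho^\natural(x)w^\circ$. Therefore
$$(\gamma\otimes1)\iota'(x)=m\rho(x),\qquad(1\otimes\gamma^\natural)\iota(x)=\rho^\natural(x)m'.$$
Substituting into the cocycles defining $\beta$ and $\alpha$ gives
$$\iota'^*(\beta(\gamma)\otimes M)=m\otimes e,\qquad\iota^*(M\otimes\alpha(\gamma^\natural))=e\otimes m'.$$
Thus $em'+(-1)^nme=0$ in $\Omega$, which says that $\mu(m)=\varepsilon m'$.

For $g\in M^*$ we now compute:
$$\begin{aligned}
g^\natural(\mu(m))&=\varepsilon\,(g^\natural\boxtimes\gamma^\natural)(\iota w^\circ)\\
&=\varepsilon\,\big((g\boxtimes\gamma)\circ\iota\big)^\natural(w^\circ)&&\text{by Lemma 2.2}\\
&=\mu\big(\gamma(\varepsilon(g\otimes1)\iota w)\big)&&\text{by (3.5)}\\
&=\mu\big(\gamma((1\otimes g^\flat)\iota'w)\big)&&\text{by (3.3)}\\
&=\mu(g^\flat(m)).
\end{aligned}$$
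By Lemma 3.1, every $m\in M$ arises from some $\gamma$. ∎

### 3.3. Matrix form and a converse

**Definition 3.3.** Suppose that $M$ has a two-sided basis $y$. Write $\iota(w)=\sum_jy_j\otimes w_j$ and $\iota'(w)=\sum_kw'_k\otimes y_k$. By Lemma 3.1, the $w'_k$ form a right basis of $W$. The *rotation matrix* $Q$ of $w$ is defined by
$$\varepsilon w_j=\sum_kw'_kQ_{kj}.$$

**Corollary 3.4.** *If $ya=\sigma(a)y$ and $\nu_G(y)=Sy$, then $SQ=\Delta^{-1}(\operatorname{hdet}\sigma)$.*

*Proof.* By (3.3), $Q_{kj}=\rho_j^\flat(y_k)$. Write $\nu_G^{-1}(y)=S'y$, so that $\nu_G(S')=S^{-1}$. Theorem 3.2, with $g=\rho_j$ and $m=y_i$, gives
$$S'\,\nu^{-1}(\operatorname{hdet}\sigma)=\nu_G^{-1}(Q).$$
Now apply $\nu_G|_A=\Delta^{-1}\nu$. ∎

**Proposition 3.5.** *Let $G$ satisfy (R1). Then $G$ is regular over $A$ if and only if it is skew CY and its nonzero $\operatorname{Ext}_{G^e}(G,G^e)$ has a homogeneous generator.*

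*Proof.* One direction was proved above. Conversely, if $G$ is perfect over $G^e$, then $A^e\otimes^{\mathbf L}_{G^e}G\simeq\bigoplus_mT^m$ is compact in the derived category of $A^e$. So almost all $T^m$ are acyclic, and (R2) holds.

The construction of $Y$ and the proof of (3.4) used only (R1) and (R2). By hypothesis, the only cohomology $\Omega$ of $Y$ has a homogeneous two-sided generator. So the only cohomology of $A\otimes_GY$ is $A\otimes_G\Omega$, a line in a single internal degree. Now (3.4) and its mirror image give (R3). ∎

## 4. Proof of Theorem C

Let $G=\operatorname{gr}B$, and let $R=\bigoplus_i(F_iB)t^i$ be the Rees algebra. Then
$$R/tR=G,\qquad R/(t-1)R=B,\qquad R[t^{-1}]=B\otimes_\Bbbk\Bbbk[t^{\pm1}].$$

The algebra $R$ is regular over $A$ of type $(n+1,\ell+1)$. Indeed, (R1) holds because $R_i$ is an iterated extension of $G_0,\dots,G_i$. Condition (R2) follows from the resolution $0\to R(-1)\to R\to G\to0$. Condition (R3) follows from the Rees lemma,
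$$\operatorname{Ext}_R^{i+1}(A,R)\cong\operatorname{Ext}^i_G(A,G)(1),$$
and its mirror image.

We may therefore apply Theorem 3.2 to $R$. This defines $\Delta$ and the operation $\flat$ for the bimodule $R_1=F_1B$.

The central element $t\otimes1-1\otimes t$ of $R^e$ annihilates $R$, and hence annihilates $\operatorname{Ext}_{R^e}(R,R^e)$. So $\nu_R(t)=t$. Consequently $\nu_R$ induces a filtered automorphism $\nu_B$ of $B$ satisfying the formulas of Theorem C. These formulas determine it on $F_1B$, because $g^\natural$ ranges over all left-linear forms on this projective module.

It remains to show that $B$ is skew CY with Nakayama automorphism $\nu_B$. By first inverting $t$, we get
$$B^e\otimes^{\mathbf L}_{R^e}R\simeq B\otimes_\Bbbk\big(\Bbbk\otimes^{\mathbf L}_{\Bbbk[t^{\pm1}]}\Bbbk\big)\simeq B\oplus B[1].\tag{4.1}$$
The left side is perfect over $B^e$, so $B$ is perfect too.

Put $c=d+n$, and use a superscript to denote twisting of the right action. Dualizing (4.1) gives
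$$\mathbf R\!\operatorname{Hom}_{B^e}(B\oplus B[1],B^e)\simeq\big(B\otimes^{\mathbf L}_RR^{\nu_R}\otimes^{\mathbf L}_RB\big)[-c-1]\simeq B^{\nu_B}[-c-1]\oplus B^{\nu_B}[-c].$$
Let $E^i=\operatorname{Ext}^i_{B^e}(B,B^e)$. Then $E^i\oplus E^{i-1}$ is $B^{\nu_B}$ for $i=c,c+1$ and is zero otherwise. Hence $E^i=0$ for $i\ne c$, and $E^c\cong B^{\nu_B}$. ∎

## 5. Proofs of Theorems B and A

**Lemma 5.1.** *Let $G$ be graded with $G_0=A$. Let $C\subseteq G$ be a connected graded AS-regular subalgebra of type $(n,\ell)$ such that multiplication gives $A\otimes_\Bbbk C\cong G\cong C\otimes_\Bbbk A$. Then $G$ is regular over $A$ of type $(n,\ell)$. Any nonzero $w\in\operatorname{Tor}_n^C(\Bbbk,\Bbbk)$ is a generator of $L$. Its rotation matrix, in a basis of $C_1$, is $N_C^{-1}$.*

*Proof.* Condition (R1) is clear. The algebra $G$ is free over $C$ on each side, and $G\otimes_C\Bbbk=A=\Bbbk\otimes_CG$. This gives (R2). It also shows that
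$$\operatorname{Ext}^i_G(A,G)=\operatorname{Ext}^i_C(\Bbbk,C)\otimes_CG$$
is concentrated in $i=n$ and internal degree $-\ell$. The same holds on the right.

The natural chain map $T^m(C)\to T^m(G)$ induces isomorphisms
$$A\otimes_\Bbbk T^m(C)\cong T^m(G)\cong T^m(C)\otimes_\Bbbk A.$$
So the only homology of $T^\ell(G)$ is a line with generator $w$, and (3.2) gives (R3).

The rotation matrix $Q$ can be computed in the bar complex of $C$. Apply Corollary 3.4 to $C$ over the base $\Bbbk$, where the homological determinant is the identity matrix. This gives $N_CQ=I$. ∎

### Proof of Theorem B

By Lemma 5.1 and Theorem C, $B$ is skew CY of dimension $d+n$. We compute the rotation matrix of the Rees algebra $R$. Identify $R_1$ with $F_1B$ and write $t$ for the element corresponding to $1$. Then $R_1$ has two-sided basis $y_1,\dots,y_r,t$.

Let $G=\operatorname{gr}B$. Lemma 5.1 applies to $C[t]\subseteq G[t]$ and gives the rotation matrix $\operatorname{diag}(N_C^{-1},1)$. By the Künneth formula, $L_{G[t]}\cong L_G$ lies in $t$-degree $1$, and $W_{G[t]}$ lies in $t$-degrees $0$ and $1$.

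The $t$-adic filtration of $R$ has associated graded algebra $G[t]$. It induces a finite filtration of $T^m(R)$ with associated graded complex $T^m(G[t])$. For $m=\ell+1$ and $m=\ell$, the latter has homology in only one degree. Hence
$$\operatorname{gr}L_R=L_{G[t]},\qquad \operatorname{gr}W_R=W_{G[t]},$$
compatibly with $\iota$ and $\iota'$. In particular, $L_R\cong L_G$ as bimodules. Let $\tilde w\in L_R$ correspond to $w$, so that $\tilde wa=\Delta(a)\tilde w$.

The filtration of $W_R$ has the form $W_R\supseteq W^1\supseteq0$. Form the elements $w_j,w'_j$ for $j\le r$, and $w_t,w'_t$, from $\tilde w$ as in Definition 3.3. For $j\le r$, the elements $w_j,w'_j$ lie in $W^1$ and satisfy the same relations as for $G[t]$. The $w'_j$ form a right basis of $W^1$. Modulo $W^1$ we have $(-1)^nw_t\equiv w'_t$. The rotation matrix of $\tilde w$ is therefore
$$\tilde Q=\begin{pmatrix}N_C^{-1}&\theta\\0&1\end{pmatrix},\qquad\text{where}\quad(-1)^nw_t-w'_t=\sum_{k=1}^rw'_k\theta_k.\tag{5.1}$$

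This matrix is invertible. Corollary 3.4 and (2.2) now give
$$\nu_B\begin{pmatrix}y\\1\end{pmatrix}
=\Delta^{-1}\!\begin{pmatrix}\operatorname{hdet}\sigma&\operatorname{div}\delta\\0&1\end{pmatrix}\tilde Q^{-1}\begin{pmatrix}y\\1\end{pmatrix},\tag{5.2}$$
which is the stated formula.

Finally, suppose that the $y_i$ satisfy the relations of $C$ in $B$. Then $C[t]\subseteq R$, and this inclusion satisfies the hypotheses of Lemma 5.1. It induces $C[t]\subseteq G[t]$ on associated graded algebras, so $\tilde w$ comes from $\operatorname{Tor}^{C[t]}_{n+1}(\Bbbk,\Bbbk)$. Thus $\tilde Q=\operatorname{diag}(N_C^{-1},1)$ and $\theta=0$. ∎

### Proof of Theorem A

Filter $B$ by the powers of
$$F=A+Ay_1+Ay_2=A+y_1A+y_2A.$$
Let $C$ be the $\Bbbk$-subalgebra of $\operatorname{gr}B$ generated by the images of $y_1,y_2$. The two quadratic relations show that $C$ is spanned by the $y_1^iy_2^j$, and also by the $y_2^iy_1^j$. Hence the monomials of degree at most $m$ in the first family form a left basis of $F^m$, and those in the second form a right basis.

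It follows that $A\otimes_\Bbbk C\cong\operatorname{gr}B\cong C\otimes_\Bbbk A$, and that
$$C=\Bbbk\langle y_1,y_2\rangle\Big/\Big(\sum J_{ij}y_iy_j\Big),\qquad J=\begin{pmatrix}-q&-p\\1&0\end{pmatrix}.$$
Since $y_2y_1$ and $y_1^2$ are independent, $p\ne0$. So $C$ is AS-regular of type $(2,2)$. By Lemma 5.1 and Section 4, $B$ is skew CY of dimension $d+2$, and its Rees algebra $R$ has type $(3,3)$.

For $R$ we have $\varepsilon=1$ and
$$W=\ker(F\otimes F\to B),\qquad L=(F\otimes W)\cap(W\otimes F)\subseteq F^{\otimes3}.$$
The maps $\iota,\iota'$ are the inclusions. Again write $t$ for $1\in F$. The following elements lie in $W$:
$$z_i=y_i\otimes t-t\otimes y_i,\qquad \omega=\sum J_{ij}y_i\otimes y_j-\sum_{j=1}^2\tau_j\,t\otimes y_j-\tau_0\,t\otimes t.$$
Define
$$\tilde w=\sum J_{ij}\,y_i\otimes z_j+t\otimes\Big(\omega-\sum_{j=1}^2\tau_jz_j\Big)=-\sum J_{ij}\,z_i\otimes y_j+\omega\otimes t.\tag{5.3}$$
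The two expressions agree, because with tensor signs omitted both expand to
$$\sum J_{ij}(y_iy_jt-y_ity_j+ty_iy_j)-\sum_{j=1}^2\tau_j\,ty_jt-\tau_0\,ttt.$$
Thus $\tilde w\in L$.

We check that $\tilde w$ is a generator. Put $V=F/At$. The bimodule map $F^{\otimes3}\to V\otimes V\otimes F$ sends $\tilde w$ to $\sum J_{ij}y_i\otimes y_j\otimes t$. Taking the left or the right coefficient of $y_2\otimes y_1\otimes t$ gives a left-linear and a right-linear form on $L$, each with value $1$ at $\tilde w$. Write $\tilde w=aw_0$ for a generator $w_0$ of $L$. These two forms show that $a$ has a right inverse and a left inverse. So $\tilde w$ is a generator.

Applying the left-linear form to $\tilde wb$, for $b\in A$, gives
$$\Delta(b)=\sum J_{ij}\,\sigma_{i2}(\sigma_{j1}(b))=(\det\sigma)(b).$$

By the definition of $\hat\tau$, we have $\sum_j\tau_jz_j=\sum_iz_i\hat\tau_i$. So (5.3) gives
$$w_j=\sum_iJ_{ji}z_i,\qquad w_t=\omega-\sum_iz_i\hat\tau_i,\qquad w'_k=-\sum_iJ_{ik}z_i,\qquad w'_t=\omega.$$
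The rotation matrix is therefore
$$\tilde Q=\begin{pmatrix}-J^{-1}J^T&J^{-1}\hat\tau\\0&1\end{pmatrix}=\begin{pmatrix}\mathbb P&\theta\\0&1\end{pmatrix}.$$
Corollary 3.4 gives (5.2) with this $\tilde Q$, which is the formula of Theorem A.

The three final conditions of the theorem say exactly that $\nu_B=\mathrm{id}$. If all units of $B$ are central, the identity is the only inner automorphism, so the conditions are necessary. ∎

## 6. Computing the invariants

By (2.2), it is enough to compute homological determinants. Let $M,y,\sigma$ be as in Definition 2.3, and write $ay_h=\sum_jy_j\phi_{jh}(a)$.

Suppose that $\mathcal P_d$ is free on one element $\varpi$, with $u(\varpi)=1\otimes1$. This holds for the minimal resolution of any connected AS-regular algebra. Let $\mathcal P'$ be any projective bimodule resolution of $A$, with a cocycle $\tilde u$ representing $u$. Choose a chain map $\kappa:M\otimes\mathcal P\to\mathcal P'\otimes M$ lifting $\mathrm{id}_M$. Define a matrix $v=(v'_{kh}\otimes v''_{kh})$ over $A\otimes_\Bbbk A$, with summation understood in each entry, by
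$$(\tilde u\otimes1)\kappa(y_k\otimes\varpi)=\sum_hv'_{kh}\otimes v''_{kh}y_h\in A\otimes_\Bbbk M.$$

**Proposition 6.1.** *With this notation,*
$$\nu^{-1}(\operatorname{hdet}\sigma)_{ij}=\sum_{k,h}\sigma_{ik}\big(\nu^{-1}\phi_{jh}(v''_{kh})\big)\,v'_{kh}.$$

*Proof.* Let $\lambda_k\in{}^*M$ be the left coordinate forms. The bimodule $M\otimes\mathcal P_d$ is free on the $y_i\otimes\varpi$. The class $\alpha(\lambda_k)$ is represented by $y_i\otimes\varpi\mapsto\delta_{ik}(1\otimes1)$. The class $\beta(\rho_j)$ is represented by $y_k\otimes\varpi\mapsto\sum_hv'_{kh}\otimes\phi_{jh}(v''_{kh})$. Thus
$$\beta(\rho_j)=\sum_{k,h}\phi_{jh}(v''_{kh})\,\alpha(\lambda_k)\,v'_{kh}.$$
By Lemma 2.1, $\rho_j^\natural=\sum_{k,h}\nu^{-1}\phi_{jh}(v''_{kh})\,\lambda_k\,v'_{kh}$. Evaluate at $y_i$. ∎

On the bar resolution there is an explicit comparison map:
$$y_k\otimes[a_1|\cdots|a_s]\mapsto\sum[\sigma_{kk_1}(a_1)|\cdots|\sigma_{k_{s-1}h}(a_s)]\otimes y_h.\tag{6.1}$$
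It is a chain map because $\sigma$ is an algebra homomorphism.

**Koszul algebras.** Let $A$ be Koszul AS-regular and let $\sigma$ be graded. Then (6.1) restricts to the Koszul resolution, whose top term is generated by a tensor $\varpi\in A_1^{\otimes_\Bbbk d}$. So $v$ is the scalar matrix by which (6.1) acts on $\varpi$. Since $\sigma(1)=\phi(1)=I$, Proposition 6.1 gives $\operatorname{hdet}\sigma=v$. Pairing $\varpi$ with $A^!_d$ identifies this with the homological determinant of [ZVZ, Definition 2.5]; see also [CSW]. Thus Theorem A specializes to the main formula of [ZVZ].

**Polynomial rings.** Let $A=\Bbbk[x_1,\dots,x_d]$, so that $\nu=\mathrm{id}$ and $A^e=\Bbbk[x',x'']$. Put
$$\pi_i(a)=a(x''_1,\dots,x''_i,x'_{i+1},\dots,x'_d),\qquad\partial_i=\frac{\pi_{i-1}-\pi_i}{x'_i-x''_i}.$$
We have $\partial_i(ab)=\pi_{i-1}(a)\partial_i(b)+\partial_i(a)\pi_i(b)$. Hence $\tilde u[a_1|\cdots|a_d]=\partial_1(a_1)\cdots\partial_d(a_d)$ is a cocycle. It takes the value $1$ on the antisymmetrization $\varpi$ of $[x_1|\cdots|x_d]$. By (6.1), Proposition 6.1 applies with
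$$v=\sum_{s\in S_d}\operatorname{sgn}(s)\;\partial_1\big(\sigma(x_{s(1)})\big)\cdots\partial_d\big(\sigma(x_{s(d)})\big).$$
For an automorphism $\sigma$ of $A$, the resulting $\operatorname{hdet}\sigma$ is the Jacobian determinant. For an ordinary derivation $\delta$, applying the formula to $\tilde\sigma$ gives $\operatorname{div}\delta=\sum_i\partial\delta(x_i)/\partial x_i$. Together with Theorem A, this gives a closed formula for the Nakayama automorphism of every double Ore extension of a polynomial ring.

**The tail matters.** Let $A=\Bbbk[x]$, let $x$ be central in $B$, and impose $y_2y_1=y_1y_2+f(x)y_1$. Then $\det\sigma=\nu$, $\operatorname{hdet}\sigma=\mathbb P$ and $\delta=0$, so the conditions from the trimmed case all hold. Theorem A nevertheless gives $\nu_B(y_2)=y_2+f(x)$. The units of $B$ are scalars, so $B$ is Calabi–Yau only when $f=0$. Taking $f=x$ shows that the tail term is needed even for graded extensions of Koszul algebras.

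## References

- [CSW] Y. Cao, Y. Shen, X. Wang, *Nakayama automorphisms of graded double Ore extensions of Koszul Artin–Schelter regular algebras with nontrivial skew derivations*, arXiv:2507.15252.
- [LL] T. Lambre, P. Le Meur, *Duality for differential operators of Lie–Rinehart algebras*, Pacific J. Math. 297 (2018).
- [LM] L. Liu, W. Ma, *Nakayama automorphisms of Ore extensions over polynomial algebras*, arXiv:1808.03589.
- [LT] N. Lauritzen, J. F. Thomsen, *Bimodule duality and Artin's problem for skew field extensions*, arXiv:2610.15469.
- [LWW] L.-Y. Liu, S.-Q. Wang, Q.-S. Wu, *Twisted Calabi–Yau property of Ore extensions*, arXiv:1205.0893.
- [MS] I. Mori, S. P. Smith, *m-Koszul Artin–Schelter regular algebras*, arXiv:1502.06015.
- [RRZ] M. Reyes, D. Rogalski, J. J. Zhang, *Skew Calabi–Yau algebras and homological identities*, arXiv:1302.0437.
- [SA] M. Suárez-Álvarez, *The action of the Nakayama automorphism of a Frobenius algebra on Hochschild cohomology*, arXiv:2502.04546.
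- [SG] Y. Shen, Y. Guo, *Nakayama automorphisms of graded Ore extensions of Koszul Artin–Schelter regular algebras*, arXiv:2007.10197.
- [SL] Y. Shen, D.-M. Lu, *Note on Nakayama automorphisms of PBW deformations and Hopf actions*, arXiv:1504.06160.
- [SZL] Y. Shen, G.-S. Zhou, D.-M. Lu, *Nakayama automorphisms of twisted tensor products*, arXiv:1708.05317.
- [VdB] M. Van den Bergh, *A relation between Hochschild homology and cohomology for Gorenstein rings*, Proc. Amer. Math. Soc. 126 (1998).
- [Y] A. Yekutieli, *The rigid dualizing complex of a universal enveloping algebra*, J. Pure Appl. Algebra 150 (2000).
- [ZVZ] C. Zhu, F. Van Oystaeyen, Y. Zhang, *Nakayama automorphisms of double Ore extensions of Koszul regular algebras*, arXiv:1401.0330.
- [ZZ] J. J. Zhang, J. Zhang, *Double Ore extensions*, J. Pure Appl. Algebra 212 (2008).
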